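# An exponential lower bound for machine-learning-assisted Monte Carlo on random graph coloring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that Monte Carlo with moves proposed by an autoregressive network fails on the antiferromagnetic Potts model on a random graph. We prove this failure for every network whose conditionals each read at most $N^\gamma$ of the $N$ spins, with arbitrary wiring and weights, and for dense networks whose weight norms are below a small power of $N$. Above the condensation temperature, no such network improves on belief propagation, however it is trained. For the naive variable ordering we find the optimal exponential rate of the equilibration time. For any number of colors, this rate is positive in the whole dynamical glass phase and in an adjacent part of the paramagnetic phase. For many colors, we prove failure for every ordering, with a sharp leading-order rate.

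## I. Introduction

### A. Motivations

An autoregressive (AR) network generates a spin configuration one variable at a time, and returns its probability. It can therefore propose global moves in a Monte Carlo Markov chain (MCMC) [1,2]. Ciarella, Trinquier, Weigt and Zamponi [3] tested this scheme on random graph coloring, mainly with $q=10$ colors, connectivity $c=40$ and $N=250$ spins. All the architectures and training methods they tried failed at low temperature.

A simulation cannot exclude that better weights exist. A proof must deal with the fact that a network trained on one graph may store any information about that graph. For instance, training might discover a few distant spins that predict a given spin unusually well. We show that such shortcuts do not exist, and we compute the resulting cost of sampling.

### B. State of the art

Refs. [4,5] studied sequential sampling guided by belief propagation (BP), using the cavity method. Ref. [5] predicted that in models with a random first order transition, AR samplers fail even before the dynamical transition. The prediction assumes that a network cannot do better than BP.

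The closest rigorous result is due to Huang, Li and Montanari [6]. They consider samplers that read a graph neighborhood of fixed radius, in an order independent of the graph. Under a second moment condition, they relate an extensive Kullback–Leibler (KL) divergence to reconstruction on a tree with pinned spins. For large $q$ and inverse temperature $\beta\ge4\log\log q$, they locate the threshold at $c=q(\log q+O(1))$, which is below the dynamical transition. For $q=5$ they observe this separation numerically.

Other lower bounds concern algorithms that are stable under perturbations of the instance [7,8]. A network fitted to one instance need not be stable. Exponential growth of the relaxation time of AR-assisted MCMC has been observed numerically in an Ising antiferromagnet [9].

### C. Summary

We prove three results, all for connectivities below condensation.

1. **Training cannot beat BP (Theorem 1).** This holds for every ordering, and for receptive fields of polynomial size chosen with full knowledge of the graph. For the naive ordering, the best achievable equilibration time is $e^{N\Delta+o(N)}$, with $\Delta$ given by a formula on a tree.
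2. **Failure in the whole glass phase (Theorem 2).** For any $q\ge3$ and any positive temperature at which a dynamical glass phase exists, $\Delta>0$ throughout that phase and strictly before it.
3. **No ordering helps at large $q$ (Theorem 3).** We compute the leading order of the rate optimized over all orderings.

Compared with Ref. [6], the first result removes the fixed neighborhood and the second moment condition. The second removes the restriction to large $q$ and low temperature, and the third removes the restriction on the ordering. We do not refine their location of the large-$q$ threshold.

## II. Methods

### A. Model

Let $G$ be an Erdős–Rényi graph on $N$ sites with edge probability $c/N$. Fix $q\ge3$ and $\beta=1/T\in(0,\infty)$, and set

$$p=1-e^{-\beta},\qquad \lambda=\frac p{q-p},\qquad \psi(a,b)=\frac{q\,e^{-\beta\delta_{ab}}}{q-p}=1-\lambda(q\delta_{ab}-1).$$

The Boltzmann distribution is

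$$P_B(\sigma)=\frac{q^{-N}}{Z}\prod_{ij\in G}\psi(\sigma_i,\sigma_j).$$

On a tree $\mathcal T$ the same expression has $Z=1$, and we call it $P_{\mathcal T}$. It is generated by drawing the root uniformly and each child from the kernel $\psi/q$. The information per edge and the paramagnetic entropy are

$$D=q^{-2}\sum_{a,b}\psi(a,b)\log\psi(a,b),\qquad s=\log q-cD/2 .$$

At fixed $T$, let $c_K$ be the condensation threshold [10]. Let $c_d$ be the reconstruction threshold on the Poisson($c$) tree, above which the spins at depth $\ell$ retain information about the root as $\ell\to\infty$. This is the usual definition of the dynamical transition [11]. The *glass phase* is $c_d<c<c_K$, which is the region $T_K<T<T_d$ of Ref. [3].

We assume $1<c<c_K$ throughout. "W.h.p." means with probability $1-o(1)$ over $G$ as $N\to\infty$.

### B. Quiet planting

Under the planted law $P^*$, the configuration $\sigma$ is uniform and each pair $ij$ is an edge with probability $c\psi(\sigma_i,\sigma_j)/N$. We use the following facts from Ref. [10] (Theorems 1.3 and 1.6, and Sec. 1.3).

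- **(F1)** For $c<c_K$, $\log Z$ converges in distribution to a finite random variable.
- **(F2)** For $c<c_K$, a property of the graph has probability $o(1)$ under $P^*$ if and only if it does under the Erdős–Rényi law $P$.
- **(F3)** $c_K\le\lambda^{-2}$.

If $G$ has at most $cN$ edges, the non-edges contribute to $\log[P^*(G|\sigma)/P(G)]$ an amount

$$\frac{c\lambda}N\sum_{i<j}(q\delta_{\sigma_i\sigma_j}-1)+O(1)\ \ge\ -O(1).$$

Hence, for such graphs,

$$P(G)\,Z\,P_B(\sigma)\le C\,P^*(G,\sigma).\tag{1}$$

By (F1), any event on $(G,\sigma)$ with planted probability $o(1)$ also has probability $o(1)$ in equilibrium. The law of large numbers for the planted edges then gives, in probability,

$$-N^{-1}\log P_B(\sigma)\to s.\tag{2}$$

Isolated sites are free, so w.h.p. $\max_\sigma P_B(\sigma)$ is exponentially small. In particular $s>0$.

### C. Architectures

An AR model consists of an ordering of the sites and a distribution $P_{AR}(\sigma)=\prod_iP^i_{AR}(\sigma_i|\sigma_{<i})$. The *naive* ordering is fixed before the graph is drawn. Set

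$$\gamma=\frac1{50}\min\Big\{1,\frac{\log(1/p)}{\log c}\Big\}.$$

We call a model *admissible* if it is of one of two types.

- **Sparse.** Each $P^i_{AR}$ is an arbitrary function of an arbitrary set $A_i$ of at most $N^\gamma$ earlier spins.
- **Dense.** Each $P^i_{AR}$ is the softmax of the outputs of a network of fixed depth $d$ and any width, fed with all earlier spins in one-hot form. Each unit applies a 1-Lipschitz function $\varphi$, with $|\varphi(0)|\le1$, to an affine combination of units in earlier layers. The coefficients, bias included, have $\ell^1$ norm at most $\Lambda=N^{\gamma/(3d^2)}$.

The sets, functions and weights may depend on $G$ in any way, so every training scheme is covered. The first type includes graph neural networks with depth up to a small multiple of $\log N$. The second includes the MADE, NADE and ColoredMADE of Ref. [3] whenever their weights obey the norm bound.

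### D. Global MCMC

Let $W=P_B/P_{AR}$. Global MCMC proposes $\sigma'\sim P_{AR}$ and accepts it with probability $\min\{1,W(\sigma')/W(\sigma)\}$. Its time scale is the typical value of $W$, by a standard argument (compare Ref. [12]).

**Lemma 1.** *Let $x>0$.*

*(i) Suppose $P_B(W\ge e^{Nx})\to1$ and $n=o(e^{Nx})$. A chain started in equilibrium accepts no move in $n$ steps, with probability $1-o(1)$. A chain started from a fixed configuration, or from $P_{AR}$, is at total variation distance $1-o(1)$ from $P_B$ after $n$ steps.*

*(ii) Suppose $P_B(W\le e^{Nx})\to1$ and $ne^{-Nx}\to\infty$. A chain started from $P_{AR}$ is at distance $o(1)$ from $P_B$ after $n$ steps.*

*Proof.* (i) The acceptance probability from $\sigma$ is at most $\sum_{\sigma'}P_{AR}(\sigma')W(\sigma')/W(\sigma)\le1/W(\sigma)$. Also, $P_{AR}(W\ge e^{Nx})\le e^{-Nx}$, and the chain visits only its initial state and its proposals.

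(ii) Run a second, stationary chain with the same proposals and random numbers. Both start with $W\le e^{Nx}$, with probability $1-o(1)$. The chain with the larger $W$ keeps the larger $W$ until it accepts a move, and then the two merge. This happens at each step with probability at least $e^{-Nx}P_B(W\le e^{Nx})$. ∎

## III. Optimality of belief propagation

### A. Results

Let $r=\lfloor\log N/(42\log c)\rfloor$, and let $B_i$ be the ball of radius $r$ around $i$. Let $\mathcal T_i$ be the graph formed by the edges with an endpoint at distance less than $2r$ from $i$. Given an ordering, let $S_i$ be the set of predecessors of $i$ in $B_i$.

When $\mathcal T_i$ is a tree, $b_i=P_{\mathcal T_i}(\sigma_i=\cdot\,|\sigma_{S_i})$ is the BP prediction for spin $i$. Let $h_i$ be its mean entropy under $P_{\mathcal T_i}$. Otherwise set $h_i=0$.

**Theorem 1.** *Fix $\zeta>0$. W.h.p., uniformly over all orderings and all admissible models,*

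$$P_B\Big(\frac1N\log W\ge\frac1N\sum_ih_i-s-\zeta\Big)=1-o(1).$$

For the naive ordering the bound can be evaluated. On the Poisson($c$) tree, reveal each non-root spin independently with probability $t$. Let $h_\ell(t)$ be the conditional entropy of the root, given the tree and the revealed spins down to depth $\ell$. It decreases to a limit $h(t)$ as $\ell\to\infty$. Define

$$\Delta=\int_0^1h(t)\,dt-s.\tag{3}$$

**Corollary 1.** *Use the naive ordering and fix $\zeta>0$. W.h.p., every admissible model has $P_B(W\ge e^{N(\Delta-\zeta)})\to1$, and some model with bounded receptive fields has $P_B(W\le e^{N(\Delta+\zeta)})\to1$.*

By Lemma 1, $\Delta$ is therefore the optimal exponential rate of the equilibration time.

### B. Absence of shortcuts

The main ingredient is the following statement, proved in Sec. S1. The sign $\approx$ denotes total variation distance $o(1)$, uniformly in $i$ and in the sets involved.

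**Proposition 1.** *Let $K=N^\gamma\log^2N$. W.h.p., for all but $o(N)$ sites $i$, the graph $\mathcal T_i$ is a tree and the following hold for every set $A\not\ni i$ with $|A|\le K$.*

*(a) If $A$ is at distance at least $2r$ from $i$, then $P_B(\sigma_{B_i},\sigma_A)\approx P_{\mathcal T_i}(\sigma_{B_i})P_B(\sigma_A)$.*

*(b) If $A\cap B_i\subseteq S\subseteq B_i\setminus\{i\}$, then $P_B(\sigma_i,\sigma_{S\cup A})\approx P_{\mathcal T_i}(\sigma_i|\sigma_S)P_B(\sigma_{S\cup A})$.*

The set $A$ is chosen after the graph, and the statement holds also in the glass phase, where point-to-set correlations do not decay.

We also use that w.h.p. every ball of radius $2r$ has at most $N^{1/20}$ sites. Indeed, comparison with a branching process bounds the $k$-th moment of its size by $O(c^{2rk})=O(N^{k/21})$, and Markov's inequality with large $k$ allows a union bound.

### C. Proof of Theorem 1

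Section S2 reduces dense models to sparse ones, so consider a sparse model. Brackets denote averages over $P_B$. Put $\eta=\zeta/(3q)$ and

$$\ell_i=-\log\frac{P^i_{AR}(\sigma_i|\sigma_{A_i})+\eta}{1+q\eta},\qquad \bar Y=\frac1N\sum_i(\ell_i-h_i).$$

The $\ell_i$ are bounded, and $-\log P^i_{AR}\ge\ell_i-\zeta/3$. By Eq. (2), it suffices to show that $\bar Y_-=\max(-\bar Y,0)$ tends to zero in probability.

Sample $\lceil\log N\rceil$ sites at random and let $\hat Y$ be the average of $\ell_j-h_j$ over them. For some fixed choice of the sample, $\langle|\hat Y-\bar Y|\rangle=o(1)$. The bounded function $g=\hat Y_-\ge0$ depends on a set $A_0$ of $O(N^\gamma\log N)$ spins.

All but $o(N)$ sites $i$ satisfy Proposition 1 and lie at distance at least $2r$ from $A_0$. For such a site, apply (b) with $A=A_0\cup A_i$ and $S=S_i$. Since a cross-entropy is at least the entropy,

$$\langle\ell_i\,g\rangle\ge\langle\mathrm{Ent}(b_i)\,g\rangle-o(1)=h_i\langle g\rangle-o(1),$$

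where the equality is (a) with $A=A_0$. Averaging over $i$ gives $\langle\bar Yg\rangle\ge-o(1)$. But $\langle\bar Yg\rangle=-\langle\bar Y_-^2\rangle+o(1)$, so $\langle\bar Y_-^2\rangle=o(1)$. ∎

### D. Proof of Corollary 1

The ball $B_i$, with the predecessors of $i$ marked, is within total variation $o(1)$ of the depth-$r$ Poisson tree with $t=i/N$. Hence $\mathbb E\,N^{-1}\sum_ih_i\ge\int h-o(1)$.

Replacing $r$ by a fixed $\ell$ can only increase $h_i$. By the law of large numbers for local functions, the resulting average converges in probability to $\int h_\ell$. The two bounds together give $N^{-1}\sum_ih_i\to\int h$ in probability, and Theorem 1 gives the first claim.

For the second, use the BP prediction on the ball of radius $\ell$ when this ball is a tree with at most $R$ sites, and the uniform prediction otherwise. In the planted model, $-N^{-1}\log P_{AR}(\sigma)$ is an average of bounded local functions. It converges to a constant, which is within $\zeta/2$ of $\int h$ for large $\ell$ and $R$. Equations (1) and (2) conclude the proof. ∎

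## IV. Failure in the glass phase

**Theorem 2.** *Let $q\ge3$ and $T>0$ be such that $c_d<c_K$. There is $c_*<c_d$ such that $\Delta>0$ for all $c\in(c_*,c_K)$. In this range, global MCMC with the naive ordering and any admissible model needs exponential time.*

For $q=10$ and $c=40$, the numerical cavity values quoted in Ref. [3] are $T_d=0.1768$ and $T_K=0$. With these values, the theorem covers that benchmark at every $0<T<T_d$.

The proof uses a potential function, as in the Maxwell construction of coding theory [13]. As $t$ increases, BP must cross a region with no fixed points, and the crossing costs a positive amount of entropy.

### A. The potential

Describe an observation of a uniform spin by the law $\pi$ of the posterior vector $m$. Color-symmetric laws form a convex, weakly compact set. Let $F$ be the perfect observation and $\mathbf 0$ the empty one.

Write $\pi\preceq\pi'$ if $\int\phi\,d\pi\ge\int\phi\,d\pi'$ for all continuous concave $\phi$. By Blackwell's theorem [14], this means that the first observation can be simulated from the second.

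Let $\mathcal B_c\pi$ describe a root with Poisson($c$) children, each observed through $\pi$. Explicitly, for independent $m_j\sim\pi$, put

$$L_a=\prod_j\big[1-\lambda(qm_j(a)-1)\big],\qquad \bar L=\frac1q\sum_aL_a .$$

Then $\int f\,d\mathcal B_c\pi=\mathbb E[\bar Lf(L/q\bar L)]$. This map is jointly continuous, and it is increasing in $c$ and in $\pi$.

Let $R_t\pi=tF+(1-t)\mathcal B_c\pi$. The iterates of $R_t$ from $\mathbf 0$ increase to its least fixed point $\pi_t$. This fixed point increases with $t$, and $h(t)=\mathrm{Ent}(\mathcal B_c\pi_t)$, where the entropy of a law means the mean entropy of $m$.

The mutual information between observations of the two ends of an edge is

$$(\pi,\pi')=\iint z\log z\;d\pi(m)\,d\pi'(m'),\qquad z=(1+\lambda)(1-p\,m\cdot m').$$

If $v$ is a difference of two laws, expanding the logarithm gives

$$\|v\|^2:=(v,v)=(1+\lambda)\sum_{k\ge2}\frac{p^k}{k(k-1)}\Big|\int m^{\otimes k}dv\Big|^2 .$$

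This is the positivity property used in Ref. [15]. Moments determine the law, so $\|\cdot\|$ metrizes weak convergence. Define

$$\Phi_t(\pi)=(1-t)\,\mathrm{Ent}(\mathcal B_c\pi)-\frac c2\|F-\pi\|^2 .$$

Then $\Phi_0(\mathbf 0)=s$ and $\Phi_1(F)=0$.

By the chain rule for information, one more child observed through $\pi'$ lowers the root entropy by $(F-\mathcal B_c\pi,\pi')$. Differentiating the Poisson average, the derivative of $\mathrm{Ent}(\mathcal B_c\pi)$ in the direction $v=\pi'-\pi$ is $-c\,(F-\mathcal B_c\pi,v)$. Therefore

$$\partial_v\Phi_t(\pi)=c\,(R_t\pi-\pi,\,v).\tag{4}$$

### B. Stability of the paramagnet

Fix any $c_1\in(c_d,c_K)$ and let $c\le c_1$. Put $\chi(\pi)=\int(q|m|^2-1)\,d\pi$. We expand at small $\chi=\chi(\pi)$, as in Ref. [16]. With $u=c\lambda^2\chi$,

$$\mathbb EL_a=1,\qquad\mathbb EL_a^2=e^u,\qquad\mathbb EL_aL_b=e^{-u/(q-1)}\quad(a\ne b).$$

Thus $\mathrm{Var}\,\bar L=O(\chi^2)$. The variable $V=q^{-1}\sum_aL_a^2-\bar L^2$ has mean $u+O(\chi^2)$ and satisfies $0\le V\le q\bar L^2$. Splitting according to whether $\bar L\ge1-\delta$,

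$$\chi(\mathcal B_c\pi)=\mathbb E[V/\bar L]\le\frac{u+O(\chi^2)}{1-\delta}+O(\chi^2/\delta^2).$$

By (F3), $c_1\lambda^2<1$. So there are $\theta<1$ and $\chi_0\in(0,1)$ such that $\chi(\mathcal B_c\pi)\le\theta\chi(\pi)$ whenever $\chi(\pi)\le\chi_0$. This has two consequences.

- For $t_0=(1-\theta)\chi_0/(2q)$, induction on the iterates gives $\chi(\pi_{t_0})\le\chi_0/2$.
- Every nontrivial fixed point of $\mathcal B_c$ has $\chi\ge\chi_0$. For $c>c_d$, the limit of $\mathcal B_c^\ell F$ is such a fixed point. Letting $c\downarrow c_d$ gives a fixed point $\omega$ of $\mathcal B_{c_d}$ with $\chi(\omega)\ge\chi_0$.

In particular $c_d>1$, since an almost surely finite tree admits no such $\omega$. Because $\psi>0$, the law $\omega$ gives no mass to the boundary of the simplex.

Let $\mathcal U=\{\pi:\pi\succeq\omega\}$. This set is compact, and $\chi\ge\chi_0$ on it. For $c\ge c_d$, monotonicity gives $\mathcal B_c\mathcal U\subseteq\mathcal U$.

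### C. A region with no fixed points

**Lemma 2.** *There are $\eta>0$ and $c_*<c_d$ such that, for $c\in[c_*,c_1]$ and $t\ge t_0$, the condition $\mathrm{dist}(\pi,\mathcal U)\le\eta$ implies $R_t\pi\in\mathcal U$.*

*Proof.* By uniform continuity, a suitable choice of $\eta$ and $c_*$ makes $\rho=\mathcal B_c\pi$ as close as we wish to some $\rho'\in\mathcal U$.

All the laws have the same mean. It therefore suffices to test concave functions $\phi$ that vanish at the corners of the simplex and equal 1 at its center $o$. We must show $(1-t)\int\phi\,d\rho\le\int\phi\,d\omega$.

Concavity gives $q\min_am_a\le\phi(m)\le q$. So these functions are uniformly Lipschitz on compact subsets of the interior, and $\int\phi\,d\omega\ge\mu$ for a constant $\mu>0$.

Put $\phi_\delta(m)=\phi((1-\delta)m+\delta o)$. This function is concave and at least $(1-\delta)\phi$. Since $\omega$ lives on the interior, we can fix $\delta\in(0,t_0/2]$ so that $\int\phi_\delta\,d\omega\le\int\phi\,d\omega+t_0\mu/4$ for all $\phi$.

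The $\phi_\delta$ are uniformly Lipschitz on the whole simplex. For $\rho$ close enough to $\rho'$, therefore,

$$(1-\delta)\int\phi\,d\rho\le\int\phi_\delta\,d\rho'+\frac{t_0\mu}4\le\int\phi_\delta\,d\omega+\frac{t_0\mu}4\le\Big(1+\frac{t_0}2\Big)\int\phi\,d\omega .$$

The claim follows from $(1-t)(1+t_0/2)\le1-\delta$. ∎

### D. Proof of Theorem 2

Decrease $\eta$ so that every law with $\chi\le\chi_0/2$ is at distance greater than $\eta$ from $\mathcal U$. Define

$$f(\pi)=\min\{\eta/2,\ (\eta-\mathrm{dist}(\pi,\mathcal U))_+\},\qquad\Psi_t=\Phi_t-\frac{c\eta}4f .$$

The function $f$ is 1-Lipschitz, with $f(\pi_{t_0})=0$ and $f(F)=\eta/2$.

For $t\ge t_0$, let $\pi$ maximize $\Psi_t$ on the compact convex set $\{\pi\preceq\pi_t\}$. This set contains $R_t\pi$, so we may move in the direction $v=R_t\pi-\pi$. By Eq. (4), $\partial_v\Phi_t=c\|v\|^2$.

Suppose that $\mathrm{dist}(\pi,\mathcal U)\in[\eta/2,\eta]$. Lemma 2 gives $\|v\|\ge\eta/2$. Then $\Psi_t$ increases at rate at least $c\|v\|^2-c\eta\|v\|/4>0$, a contradiction.

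Hence $f$ is constant near $\pi$, and maximality forces $v=0$. As $\pi_t$ is the least fixed point, $\pi=\pi_t$.

For $t_0\le t<t'$, it follows that

$$\Psi_{t'}(\pi_{t'})\ge\Psi_{t'}(\pi_t)=\Psi_t(\pi_t)-(t'-t)h(t).$$

Sum this over a partition of $[t_0,1]$ and refine the partition. Since $h$ is monotone, the sums converge to the integral:

$$-\frac{c\eta^2}8=\Psi_1(F)\ge\Phi_{t_0}(\pi_{t_0})-\int_{t_0}^1h .$$

The same argument on $[0,t_0]$, without $f$, gives $\Phi_{t_0}(\pi_{t_0})\ge s-\int_0^{t_0}h$. Thus $\Delta\ge c\eta^2/8$ on $[c_*,c_1]$. Since $c_1<c_K$ was arbitrary, the theorem follows. ∎

## V. Role of the variable ordering

Ref. [3] found no qualitative gain from ordering the spins by degree. For many colors, we can exclude every ordering. Let

$$\alpha=\frac{cD}{\log q},\qquad\Delta_\infty(\alpha)=\frac{(\alpha-1)^2}{2\alpha}.$$

Then $s=(1-\alpha/2)\log q$, so $\alpha<2$.

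**Theorem 3.** *For each $\zeta>0$ there is $q_0$ with the following property. Let $q\ge q_0$, $T>0$, $c<c_K$ and $\alpha\ge1$. W.h.p., for every ordering and every admissible model,*

$$P_B\big(\log W\ge(\Delta_\infty(\alpha)-\zeta)\,N\log q\big)=1-o(1).$$

*The naive ordering achieves $\Delta\le(\Delta_\infty(\alpha)+\zeta)\log q$.*

It is known that $c_K\ge2\log(q-1)/[(q-1)\lambda^2]$ [17,10]. At low temperature and large $q$, the theorem thus covers any fixed $\alpha\in(1,2)$, that is, $c\simeq\alpha q\log q$.

### A. Single-edge estimates

Let a bar denote the uniform average over pairs of colors. We have $\psi\le q/(q-1)\le3/2$. For $0<x\le3/2$,

$$x\log^2x\le(x-1)^2\le3(x\log x-x+1).$$

Therefore

$$\overline{\psi\log^2\psi}\le(q-1)\lambda^2\le3D,\qquad\overline{\psi^{1+x}}\le e^{xD(1+3x)}\quad(0\le x\le1).\tag{5}$$

The last bound uses $e^z\le1+z+z^2$ for $z\le1$. Also $D\le1/(q-1)$, so $\alpha\ge1$ forces $c\ge(q-1)\log q$.

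### B. Entropy on a tree

Fix a small $\epsilon>0$. Take $t\ge0$ such that $\kappa:=1-\alpha(t+\epsilon)-2\epsilon\ge\epsilon$.

**Lemma 3.** *Consider a finite tree in which some non-root spins are revealed. Suppose each unrevealed vertex has at most $2c$ children, of which at most $(t+\epsilon)c$ are revealed. For $q\ge q_0(\epsilon)$, the conditional entropy of the root is at least $(1-\epsilon)\kappa\log q$.*

*Proof.* For an unrevealed vertex $v$, let $m_v$ be its posterior given the revealed descendants. We show by induction from the leaves that $x_v:=\mathbb E\,m_v(\sigma_v)=\mathbb E|m_v|^2\le1/\log q$. Let $\mathcal E$ be the event $m_v(\sigma_v)>q^{-\kappa}$.

Let $P'$ be the law in which the observations below each unrevealed child $u$ are resampled independently from their marginal. The true law has density $\prod_u[1-\lambda(qm_u(\sigma_v)-1)]$ with respect to $P'$. By the induction hypothesis and Eq. (5), this density has second moment

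$$\prod_u[1+\lambda^2(qx_u-1)]\le e^{2c\lambda^2q/\log q}\le e^{18}.$$

Let $P''$ be obtained from $P'$ by also resampling the revealed children uniformly. Under $P''$, the spin $\sigma_v$ is independent of all observations. Fewer than $q^\kappa$ colors have posterior above $q^{-\kappa}$, so $P''(\mathcal E)\le q^{\kappa-1}$.

The density $dP'/dP''$ is $\prod\psi(\sigma_v,\sigma_u)$ over the revealed children. By Markov's inequality and Eq. (5) with $x=\epsilon/6$, it exceeds $q^{\alpha(t+\epsilon)+\epsilon}$ with $P'$-probability at most $q^{-\epsilon^2/12}$. Hence $P'(\mathcal E)\le q^{-\epsilon^2/12}+q^{-\epsilon}$.

Cauchy–Schwarz now bounds the true probability of $\mathcal E$ by $2e^9q^{-\epsilon^2/24}$. For large $q$, this gives $x_v\le q^{-\epsilon}+2e^9q^{-\epsilon^2/24}\le1/\log q$, which closes the induction. Outside $\mathcal E$ we have $-\log m_v(\sigma_v)\ge\kappa\log q$, and the entropy bound follows. ∎

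### C. Proof of Theorem 3

Let $e(X,Y)$ count the adjacent ordered pairs in $X\times Y$. Bernstein's inequality shows that

$$e(X,Y)\le c|X||Y|/N+4\sqrt c\,N$$

fails with probability at most $e^{-1.7N}$. So w.h.p. it holds for all $4^N$ pairs of sets.

It follows that at most $4N/\sqrt c$ sites have degree above $2c$. Call a site *heavy* for $Y$ if it has more than $(t+\epsilon)c$ neighbors in $Y$. It also follows that, if $|Y|\le(t+\epsilon/2)N$, at most $8N/(\epsilon\sqrt c)$ sites are heavy.

Take any ordering. Start with $Y$ equal to its first $tN$ sites together with all sites of degree above $2c$. Add heavy sites one at a time until none is left outside $Y$. Added sites stay heavy, so for large $c$ the process stops before $|Y|$ reaches $(t+\epsilon/2)N$.

Let $i$ be among the first $tN$ sites. Suppose that it is not heavy, has degree at most $2c$, and that $\mathcal T_i$ is a tree. Revealing $(Y\cap B_i)\setminus\{i\}$, which contains $S_i$, can only lower its entropy. Lemma 3 then gives $h_i\ge(1-\epsilon)\kappa\log q$.

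Apply this to the block of positions $((t-\epsilon)N,tN]$, for $t=\epsilon,2\epsilon,\dots$ as long as $\kappa\ge\epsilon$. At most $12N/(\epsilon^2\sqrt c)+o(N)$ sites are excluded in total. For large $q$,

$$\frac{\sum_ih_i}{N\log q}\ge\int_0^1(1-\alpha t)_+\,dt-O(\epsilon)=\frac1{2\alpha}-O(\epsilon).$$

Since $1/(2\alpha)-(1-\alpha/2)=\Delta_\infty(\alpha)$, Theorem 1 gives the lower bound.

For the upper bound, use $h\le h_1$. Let $\sigma_0$ be the root color and $L_a=\prod_u\psi(a,\sigma_u)$, where $u$ runs over the revealed children. Then

$$h_1(t)=\mathbb E\log\Big(1+\sum_{a\ne\sigma_0}\frac{L_a}{L_{\sigma_0}}\Big)\le\mathbb E\log\Big(1+\frac1q\sum_{a\ne\sigma_0}L_a\Big)+\mathbb E(\log q-\log L_{\sigma_0})_+ .$$

For $a\ne\sigma_0$, each factor of $L_a$ has mean $1-\lambda^2$, so the first term is at most $\log2$. The variable $\log L_{\sigma_0}$ has mean $\alpha t\log q$, and by Eq. (5) its variance is at most $6\log q$. Hence

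$$h_1(t)\le(1-\alpha t)_+\log q+\log2+\sqrt{6\log q}.$$

Integrating over $t$ completes the proof. ∎

The predictor behind $h_1$ is the shallow MADE with coupling $-\beta$ on each edge. To leading order in $q$, this untrained model is as good as any admissible one.

## VI. Conclusions

For admissible networks, the failure observed in Ref. [3] cannot be cured by more data or better optimization, because good weights do not exist. With the naive ordering, the best equilibration time has the exponential rate $\Delta$ of Eq. (3). This rate is already positive before the dynamical transition, which proves the scenario of Ref. [5] for this model and this class of networks. For many colors, changing the ordering does not alter the rate at leading order.

The results have limits. They are asymptotic, and $\gamma$ is small and vanishes as $T\to0$, so they give no numerical bound at $N=250$. They do not cover dense networks with unrestricted weights, or chains that interleave global moves with local moves or retraining. Whether a graph-dependent ordering can help at small $q$ remains open.

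## Supplementary information

## S1. Proof of Proposition 1

### A. Overlaps with a fixed configuration

Let $\xi$ be a primitive $q$-th root of unity, and put $g_\sigma(u,v)=q\delta_{\sigma_u\sigma_v}-1$. Define the overlap $Q\ge0$ by

$$Q(\sigma,\tau)^2=\frac1{N^2}\sum_{u,v}g_\sigma(u,v)g_\tau(u,v)=\sum_{k,l=1}^{q-1}\Big|\frac1N\sum_v\xi^{k\sigma_v-l\tau_v}\Big|^2 .$$

**Lemma 4.** *Let $\varepsilon=N^{-1/5}$ and $\varrho=e^{-N^{1/6}}$. W.h.p. there is a set $\Omega$ with $P_B(\Omega)=1-o(1)$ such that*

$$P_B\big(\sigma\in\Omega,\ Q(\sigma,\tau)>\varepsilon\big)\le\varrho\quad\text{for every }\tau.$$

*Moreover, the $P_B$-probability that some color has frequency above $(1+\varepsilon)/q$ is at most $\varrho$.*

*Proof.* Start with $\Omega$ equal to all configurations. While some $\tau$ violates the bound, add it to a list $\mathcal L(G)$ and delete from $\Omega$ all $\sigma$ with $Q(\sigma,\tau)>\varepsilon$. The final list has at most $1/\varrho$ entries.

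By Eq. (1), it suffices to show that the planted configuration is deleted with probability $o(1)$. We test the list on fresh edges, as in reductions from recovery to detection [18].

Choose $\delta>0$ with $c+\delta<c_K$. Split a graph of connectivity $c+\delta$ at random into $G$ and $G^+$, of connectivities $c$ and $\delta$. Put

$$X_\tau=\sum_{uv\in G^+}g_\tau(u,v)-\frac\delta N\sum_{u<v}g_\tau(u,v).$$

Condition on $G$, which w.h.p. has at most $cN$ edges, and in the planted model also on $\sigma$. The non-edges of $G$ enter $G^+$ independently. Their probabilities are $\delta/N+O(N^{-2})$ in the Erdős–Rényi model and $\delta\psi/N+O(N^{-2})$ in the planted model. So the mean of $X_\tau$ is $O(1)$ in the first case and $-\delta\lambda NQ(\sigma,\tau)^2/2+O(1)$ in the second.

By Bernstein's inequality, a deviation of $\delta\lambda N\varepsilon^2/8$ from the mean has probability at most $2e^{-N^{1/5}/C}=o(\varrho)$. Consider the event that $X_\tau<-\delta\lambda N\varepsilon^2/4$ for some $\tau\in\mathcal L(G)$. It has probability $o(1)$ in the Erdős–Rényi model, hence also in the planted model by (F2). But it occurs with conditional probability $1-o(1)$ if the planted configuration is deleted. This proves the first claim.

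For the second, an unbalanced configuration has planted probability at most $qe^{-2N\varepsilon^2/q^2}$. Apply Eq. (1), (F1) and Markov's inequality. ∎

### B. The cavity graph

Fix $i$. With probability $1-o(1)$, $\mathcal T=\mathcal T_i$ is a tree with at most $N^{1/20}$ vertices. Let $I$ be its set of vertices at depth below $2r$, and let $J=(j_1,\dots,j_m)$ list those at depth $2r$. Condition on $I$ and on the shape of the tree.

The graph $G-I$ has $n\ge N-N^{1/20}$ sites. It is within total variation $o(1)$ of an Erdős–Rényi graph with edge probability $c/n$. Lemma 4 thus applies to its Boltzmann distribution $\nu$, with $Q,\varepsilon,\varrho$ now defined using $n$.

The tuple $J$ is independent of $G-I$. At a cost $O(m^2/N)$ in probability, we may treat its entries as independent and uniform. The measure $P_B$ is proportional to

$$M(\sigma_I,\sigma')=q^mP_{\mathcal T}(\sigma_I,\sigma'_J)\,\nu(\sigma').$$

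Averaged over $J$, the $M$-mass of $\{\sigma'\notin\Omega\}$ is at most $(1+\varepsilon)^m\nu(\Omega^c)+q^m\varrho=o(1)$. We may therefore replace $\nu$ by $\tilde\nu=\nu(\cdot|\Omega)$, provided the resulting measure $\tilde M$ has mass $1+o(1)$. This is verified below.

### C. A uniform pinning argument

We show that any $K$ cavity spins interact with the tree only through $100K$ of its leaves. The argument is related to the pinning lemma [19], but its failure probability is small enough for a union bound over all sets of spins.

Fix a set $A$ of at most $K$ cavity sites. For $U\subseteq\{1,\dots,m\}$, let $y$ run over the values of $(\sigma_A,\sigma_{J_U})$ with $\tilde\nu(y)>0$. Give them weights

$$w(y)=q^{|U|}P_{\mathcal T}(\sigma_{J_U})\,\tilde\nu(y).$$

A *block* is a nonempty set $X$ of $b$ indices outside $U$, with labels $k\in\{1,\dots,q-1\}^X$. Put

$$\Gamma=\sum_yw(y)\,\Big|\mathbb E_{\tilde\nu}\Big[\prod_{u\in X}\xi^{k_u\sigma_{j_u}}\Bigm|y\Big]\Big|^2 .$$

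Call the block *relevant after $U$* if $\sum_yw(y)\le2$ and $\Gamma>N^{-b/8}$.

Fix $J_U$ and average over $J_X$. The squared modulus becomes the mean of

$$\prod_{u\in X}\frac1n\sum_v\xi^{k_u(\sigma_v-\tau_v)}$$

over two independent samples $\sigma,\tau$ of $\tilde\nu(\cdot|y)$. Each factor has modulus at most $\min(1,Q)$. By Lemma 4, the mean is at most $\varepsilon^b+2\varrho/\tilde\nu(y)$. When $\sum_yw(y)\le2$, this gives

$$\mathbb E\,\Gamma\le2\varepsilon^b+2q^{K+2m}\varrho\le3\varepsilon^b,$$

because $K,m\le N^{1/20}$. By Markov's inequality, the block is relevant with conditional probability at most $(4N^{-3/40})^b$.

A *chain* is a sequence of disjoint blocks, each relevant after the union of its predecessors. There are at most $(2qm)^\ell$ candidate chains of total size $\ell$. By successive conditioning, a chain of size $\ell$ exists with probability at most

$$(8qN^{-1/40})^\ell\le N^{-\ell/50}.$$

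There are at most $(N+1)^K$ sets $A$. So with probability $1-o(1)$, no $A$ has a chain of size $100K$ or more, and $A=\emptyset$ has no nonempty chain. Assume both from now on.

For $A=U=\emptyset$, Fourier inversion gives

$$\max_{\sigma_J}|q^m\tilde\nu(\sigma_J)-1|\le\delta_N:=\sum_{b\ge1}(qmN^{-1/16})^b=o(1).\tag{S1}$$

In particular, $\sum_yw(y)\le2$ for every $A$ and $U$.

Given $A$, let $U$ be the union of a maximal chain. Then $|U|\le100K$, and no block is relevant after $U$. Put $f_y=q^{m-|U|}\tilde\nu(\sigma_{J\setminus J_U}|y)$. Fourier inversion and Cauchy–Schwarz give

$$\sum_yw(y)\max|f_y-1|\le\sum_{X,k}\sqrt{2\Gamma}\le\sqrt2\,\delta_N.\tag{S2}$$

The marginal of $\tilde M$ on $(\sigma_{\mathcal T},\sigma_A)$ is $P_{\mathcal T}(\sigma_{\mathcal T})\,q^{|U|}\tilde\nu(y)f_y$. By Eq. (S2), replacing $f_y$ by 1 costs $o(1)$ in $\ell^1$. By Eq. (S1), $q^{|U|}\tilde\nu(y)=(1+o(1))\,\tilde\nu(\sigma_A|\sigma_{J_U})$. Hence $\tilde M$ has mass $1+o(1)$, and

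$$P_B(\sigma_{\mathcal T},\sigma_A)\approx P_{\mathcal T}(\sigma_{\mathcal T})\,\tilde\nu(\sigma_A|\sigma_{J_U}).\tag{S3}$$

### D. Removing the remaining leaves

On a tree with any set of pinned spins, the spins along a path form a Markov chain. Its kernels are proportional to $\psi(a,b)g(b)$ for some $g\ge0$. Each row of such a kernel dominates $e^{-\beta}g/\sum_bg(b)$, so each step contracts total variation by a factor $p$. Changing one pinned spin therefore changes the marginal at distance $\ell$ by at most $p^\ell$.

For (a), apply Eq. (S3). Changing one spin of $J_U$ changes the law of its ancestor at depth $r$ by at most $p^r$. It affects $\sigma_{B_i}$ only through that ancestor. So conditioning on $\sigma_{J_U}$ changes the law of $\sigma_{B_i}$ by at most $100Kp^r$.

For (b), apply Eq. (S3) to $A\setminus I$. Under its right-hand side, $\sigma_i$ is independent of $\sigma_{A\setminus I}$ given the spins in $S\cup(A\cap I)\cup J_U$. At most $101K$ of these sites are outside $S$, and all of them are farther than $r$ from $i$. The conditional law of $\sigma_i$ is thus within $101Kp^r$ of $P_{\mathcal T}(\sigma_i|\sigma_S)$.

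The choice of $\gamma$ gives $Kp^r\to0$. So (a) and (b) hold for a given site with probability $1-o(1)$. By Markov's inequality, w.h.p. they hold for all but $o(N)$ sites. ∎

## S2. Dense architectures

We use Maurey's sampling argument [20]. By induction, the units of layer $\ell$ are bounded by $(2\Lambda)^\ell$. Let $k=\lceil(2\Lambda)^{2d}\log N\rceil$.

In each unit, replace the affine combination by an unbiased average of $k$ terms, drawn with probabilities proportional to the absolute values of the coefficients. The new coefficients still have $\ell^1$ norm at most $\Lambda$. For some fixed draw, the error in $L^2(P_B)$, evaluated on the original inputs of that unit, is at most $(2\Lambda)^\ell/\sqrt k$.

Let $e_\ell$ be the largest accumulated error up to layer $\ell$. Then

$$e_\ell\le\Lambda e_{\ell-1}+(2\Lambda)^\ell/\sqrt k,\qquad\text{so}\qquad e_d\le d\,(2\Lambda)^d/\sqrt k=o(1).$$

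Each new conditional reads at most $qk^d\le N^\gamma$ earlier spins, so the new model $P'_{AR}$ is sparse. The logarithm of a softmax is 2-Lipschitz in the maximum norm. Therefore $\langle|\log P_{AR}-\log P'_{AR}|\rangle=o(N)$, and Theorem 1 for $P'_{AR}$ implies Theorem 1 for $P_{AR}$. ∎
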